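\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Exact order of normal approximation in the Curie-Weiss-Potts model]{The exact order of normal approximation in the Curie-Weiss-Potts model, uniformly in all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
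Eichelsbacher and Martschink bounded the error of normal approximation over convex sets in the Curie-Weiss-Potts model by $C(\beta,h,q)\,n^{-1/2}\log n$. We determine this error up to absolute constants, simultaneously in the number $n$ of spins, the number $q\ge3$ of colours, the inverse temperature $\beta\ge0$ and the field $h\ge0$. The formula is explicit. It remains valid on the critical line and arbitrarily close to its extremity, and it extends to every centred Gaussian law. It gives a necessary and sufficient condition for the central limit theorem along an arbitrary sequence of parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Curie-Weiss-Potts model}
Let $q\ge3$ and $\beta,h\ge0$. The model gives $\sigma\in\{1,\dots,q\}^n$ a probability proportional to
\[
\exp\Big(\frac{\beta}{2n}\sum_{i,j=1}^n\delta_{\sigma_i,\sigma_j}+h\sum_{i=1}^n\delta_{\sigma_i,1}\Big).
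\]
This is the normalization of \cite{GRW}, and the one used in the computations of \cite{EM}. The vector $N=(N_1,\dots,N_q)$ of colour counts takes the value $k$ with probability proportional to
\[
w(k)=\frac{n!}{k_1!\cdots k_q!}\exp\Big(\frac{\beta}{2n}|k|^2+hk_1\Big).
\]
For large $n$, the vector $N/n$ concentrates near the global minimizers of
\[
f(v)=\sum_{i=1}^q v_i\log v_i-\frac\beta2|v|^2-hv_1
\]
on the set of probability vectors. To describe them, put
\[
\beta_c=2\frac{q-1}{q-2}\log(q-1),\qquad \beta_0=4\frac{q-1}{q},\qquad h_T(\beta)=\log(q-1)-\beta\frac{q-2}{2(q-1)},
\]
and $h_0=h_T(\beta_0)$. We use the following facts from \cite[Proposition 2.2, Theorem 2.3]{GRW}. Every global minimizer has the form
\begin{equation}\label{x}
x=(m,y,\dots,y),\qquad m\ge y>0,
\end{equation}
up to a permutation, which is needed only if $h=0$. For $h=0$ the uniform vector is a global minimizer exactly when $\beta\le\beta_c$. There are others exactly when $\beta\ge\beta_c$, and they have $m\ge1-1/q$. For $h>0$ the minimizer is unique, except on the \emph{critical line} $h=h_T(\beta)$, $\beta>\beta_0$, which was computed in \cite{BGRW}.

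Fix a global minimizer $x$ as in \eqref{x} and set
\[
W=\sqrt n\,(N/n-x),\qquad z=2m-1,\qquad \kappa=1-q\beta my .
\]
One has $\kappa>0$ except at the extremity $(\beta_0,h_0)$; see \eqref{facts}. The limit law there is not Gaussian, and we exclude this point throughout. The vector $W$ lies in $\mathcal M=\{v\in\R^q:\sum v_i=0\}$. On $\mathcal M$, the inverse of the Hessian of $f$ at $x$ is
\[
\Sigma=\frac{m(1-m)}{\kappa}\,\mathbf e\mathbf e^t+\frac{y}{1-\beta y}\,\Pi,\qquad \mathbf e=\Big(1,\frac{-1}{q-1},\dots,\frac{-1}{q-1}\Big)^t,
\]
where $\Pi$ is the orthogonal projection onto $\{v\in\mathcal M:v_1=0\}$. For a covariance matrix $\Gamma$ on $\mathcal M$ let
\[
\Delta(\Gamma)=\sup_{A\text{ convex Borel}}\big|\P(W\in A)-\mathcal N(0,\Gamma)(A)\big| .
\]

For fixed $q,\beta,h$ with a unique minimizer, $W$ converges in law to $\mathcal N(0,\Sigma)$. This is due to Ellis and Wang \cite{EW} for $h=0$, and to Gandolfo, Ruiz and Wouts \cite{GRW} in general. Using exchangeable pairs, Eichelsbacher and Martschink \cite[Theorem 1.4]{EM} obtained
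\begin{equation}\label{old}
\Delta\big(\E[WW^t]\big)\le C(\beta,h,q)\,n^{-1/2}\log n .
\end{equation}
Bhowal and Mukherjee \cite{BM} proved a bound of the same form for tensor interactions. Sharp dependence on the dimension is known for independent summands. Zhilova \cite{Zh} proved a fourth-moment bound with an absolute constant and matched it by a simplex example, which settles the order $\min\{1,q/\sqrt n\}$ at $\beta=h=0$. We find the order on the whole phase diagram.

\subsection{Statement of the results}
The letters $c,C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are positive and \emph{absolute}. Define
\begin{equation}\label{eps}
\eps=\sqrt{\frac q{ny}}+\sqrt{\frac q{n\kappa}}+\frac{|z|}{\sqrt{n\kappa^3}}+\frac1{n\kappa^2}.
\end{equation}
For $\beta\le\beta_0$ let $\omega_1=\omega_2=0$. For $\beta>\beta_0$ one has $z\ne0$, and we let
\[
\omega_1=\exp\Big(\frac{\beta z}2-nz\big(h-h_T(\beta)\big)\Big),\qquad
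\omega_2=q\exp\Big(-nh\,\frac{q-2+q|z|}{2(q-1)}\Big)\cdot\begin{cases}1,&z>0,\\ \omega_1,&z<0.\end{cases}
\]
Put $\omega=\omega_1+\omega_2$. The first term of $\eps$ comes from the skewness and discreteness of $N_2,\dots,N_q$, and the second from the dependence of their variance on $N_1$. The last two come from the skewness and kurtosis of $N_1$. The number $\omega_1$ is the relative weight of the phase across the critical line, and $\omega_2$ is that of the phases dominated by one of the colours $2,\dots,q$.

\begin{theorem}\label{T1}
For all $n\ge1$, $q\ge3$ and $\beta,h\ge0$ with $(\beta,h)\ne(\beta_0,h_0)$,
\[
\Delta(\Sigma)\asymp\min\{1,\eps+\omega\}.
\]
More generally, for every covariance matrix $\Gamma$ on $\mathcal M$,
\[
\Delta(\Gamma)\asymp\min\big\{1,\ \eps+\omega+\|\Sigma^{-1/2}\Gamma\Sigma^{-1/2}-\Id\|_{\HS}\big\},
\]
where the Hilbert-Schmidt norm is taken on $\mathcal M$.
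\end{theorem}

Thus, along any sequence of parameters, some centred Gaussian law approximates $W$ over convex sets if and only if $\eps+\omega\to0$. The next theorem identifies the left-hand side of \eqref{old}.

\begin{theorem}\label{T2}
In the same range of parameters,
\[
\Delta\big(\E[WW^t]\big)\asymp\min\Big\{1,\ \eps+\frac{nz^4}{1-z^2}\,\omega_1+\frac n{y\sqrt q}\,\omega_2\Big\}.
\]
\end{theorem}

Conditioning on a neighbourhood of $x$, as in \cite[Theorem 1.5]{EM}, removes $\omega$.

\begin{theorem}\label{T3}
Let $\beta>\beta_0$, and suppose that the event $\mathcal B=\{|N/n-x|<|z|/6\}$ has positive probability. Let $\Delta_{\mathcal B}$ be the distance $\Delta(\Sigma)$ computed under $\P(\,\cdot\mid\mathcal B)$. Then $\Delta_{\mathcal B}\asymp\min\{1,\eps\}$.
\end{theorem}

\begin{cor}\label{C}
\begin{enumerate}
\item Fix $q,\beta,h$ with a unique minimizer. For all large $n$,
\[
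\Delta\big(\E[WW^t]\big)\asymp n^{-1/2}\big(\sqrt{q/y}+\sqrt{q/\kappa}+|z|\kappa^{-3/2}\big).
\]
\item Let $h=0$, $\beta\le\beta_c$, and let $x$ be uniform, with $q$ and $\beta$ depending on $n$. Then $\Delta(\Sigma)\to0$ if and only if $q^2/n\to0$ and $n(\beta_c-\beta)\to\infty$.
\item Let $h=0$, $\beta\ge\beta_c$, and let $x$ be non-uniform. Then $\Delta_{\mathcal B}\asymp\min\{1,\sqrt{qe^\beta/n}\}$. At $\beta=\beta_c$ this tends to zero if and only if $q^3/n\to0$.
\item Let $\beta<\beta_0$ and $h=h_T(\beta)$. Then
\[
\Delta(\Sigma)\asymp\min\Big\{1,\ \frac q{\sqrt n}+\sqrt{\frac q{n(\beta_0-\beta)}}+\frac1{n(\beta_0-\beta)^2}\Big\}.
\]
\end{enumerate}
\end{cor}

Like \cite{GRW}, we start from Stirling's formula; the possibility of deriving rates in this way is mentioned in \cite{EM}. For fixed $q$ the weights of coexisting phases are found in \cite[Theorem 3.5]{GRW}. A local expansion of the multinomial law with control of the dimension is given in \cite{Ou}. A lattice argument combined with a convex third-order test also appears in the lower bound of \cite{Zh}. Our proofs use compactness twice, so they do not give numerical values for the constants.

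Section 2 provides three facts about Gaussian measures and convex sets. Section 3 estimates the weights of the phases and states an expansion within the phase of $x$. The theorems are proved in Section 4. Two estimates for $f$ and the Taylor expansion are deferred to the Appendix.

\section{Gaussian measures and convex sets}

Let $Z$ be a standard Gaussian vector in a Euclidean space of dimension $r$. By Ball's theorem \cite{Ba}, a convex body has Gaussian surface area at most $4r^{1/4}$. Integration over parallel bodies gives, for compact convex $A$,
\begin{equation}\label{ball}
\P(0<\dist(Z,A)\le s)\le4r^{1/4}s .
\end{equation}
The Hellinger distance $\mathsf h(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ satisfies, for every event $E$,
\begin{equation}\label{hell}
\mu(E)\le2\nu(E)+2\mathsf h(\mu,\nu)^2 .
\end{equation}

Rounding to a lattice of mesh $\delta$ moves $Z$ by about $r^{1/2}\delta$, so a surface area bound alone gives an error $r^{3/4}\delta$. We need a much smaller one.

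\begin{theorem}\label{round}
Let $B$ be an invertible $r\times r$ matrix of operator norm at most $\delta$, and let $x_0\in\R^r$. Let $[Z]$ be the point of $x_0+B\Z^r$ with $Z-[Z]\in B[-\frac12,\frac12)^r$. For every convex Borel set $A$,
\[
\P\big(\ind_A(Z)\ne\ind_A([Z])\big)\lesssim r^{1/4}\delta+r\delta^2 .
\]
\end{theorem}

\begin{proof}
Let $G=B^{-1}(Z-x_0)$, with density $g$, and let $X$ be the integer point nearest to $G$. Let $U$ and $V$ be uniform on $[-\frac12,\frac12]^r$ and $\{\pm1\}^r$ respectively, and independent of $X$. The density of $X+U$ is the average of $g$ over each unit cell. Jensen's inequality and the Poincar\'e inequality on the cube give the first of the bounds
\begin{equation}\label{hell2}
\mathsf h(G,X+U)^2\lesssim\int|\nabla\sqrt g|^2\le r\delta^2,\qquad
\mathsf h(X,X+v)^2\le\mathsf h(G,G+v)^2\le\delta^2|v|^2 .
\end{equation}
The second holds for $v\in\Z^r$, because rounding commutes with such translations.

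By inner regularity it suffices to treat compact convex sets. With suprema over these, put
\begin{gather*}
\theta_0=\sup\P(\ind_A(G)\ne\ind_A(X)),\qquad\theta=\sup\P(X\in A,\ X+V\notin A),\\
\psi(s)=\sup\P(0<\dist(X,A)\le s).
\end{gather*}
For $v\notin A$ let $\nu(v)$ be the unit vector pointing to $v$ from its nearest point in $A$. Then $\dist(v+v',A)\ge\dist(v,A)+\langle v',\nu(v)\rangle$.

By the Paley-Zygmund inequality, $\P(\langle V,\nu\rangle>\frac12)\ge c$ for every unit vector $\nu$. Applying the definition of $\theta$ to the $\frac12$-neighbourhood of $A$, we get $\psi(1)\le2\psi(\frac12)\lesssim\theta$. Next let $Y$ be independent of $X$, with independent centred coordinates bounded by $j$. Hoeffding's inequality and a decomposition into shells of width $j$ give
\begin{equation}\label{shell}
\P\big(X\notin A,\ \langle Y,\nu(X)\rangle\le-\dist(X,A)\big)\le\sum_{i\ge0}e^{-i^2/2}\psi(j)\lesssim\psi(j).
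\end{equation}
In particular $\P(X\notin A,\ X+U\in A)\lesssim\theta$.

For the opposite crossing, choose the $V_i$ conditionally independent given $U$, with means $U_i$. Given $(X,U)$ with $X+U\notin A$, the variable $\langle V-U,\nu(X+U)\rangle$ is centred, has variance at least $3/4$ and has bounded fourth moment. It is therefore nonnegative with probability at least $c$, and then $X+V\notin A$. Hence $\P(X\in A,\ X+U\notin A)\lesssim\theta$. By \eqref{hell} and \eqref{hell2},
\begin{equation}\label{th0}
\theta_0\lesssim\theta+r\delta^2 .
\end{equation}

Finally consider $E_i=\{X+iV\in A,\ X+(i-1)V\notin A\}$ for $1\le i\le j$. By convexity these events are disjoint and are contained in the event of \eqref{shell} with $Y=jV$. By \eqref{hell} and \eqref{hell2}, applied given $V$, we have $\P(X\in A,\ X-V\notin A)\le2\P(E_i)+2i^2r\delta^2$. Also $\psi(j)\le4r^{1/4}\delta j+2\theta_0$ by \eqref{ball}. Summing over $i$ and using \eqref{th0} gives
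\[
j\theta\le C\big(jr^{1/4}\delta+\theta+j^3r\delta^2\big).
\]
Take $j=\lceil2C\rceil$ and apply \eqref{th0} again.
\end{proof}

The next lemma shows that convex sets detect the polynomials we shall meet.

\begin{lemma}\label{detect}
Let $F=\sum_{i=1}^lc_iV_i^{j_i}$, where the $V_i$ are convex functions, $j_i\in\{0,\dots,4\}$, and $l$, $|c_i|$ and $\|V_i(Z)\|_{10}$ are $O(1)$. If $\E F(Z)=0$ and $\E F(Z)^2=1$, then $\sup_{A\text{ convex}}|\E[\ind_A(Z)F(Z)]|\ge c$.
\end{lemma}

\begin{proof}
Call the supremum $\theta$; it is at most $1$. Since $\E F=0$, the Cauchy-Schwarz and Markov inequalities give
\[
|\E[\ind_{\{V_i>s\}}F]|=|\E[\ind_{\{V_i\le s\}}F]|\le\min\{\theta,C|s|^{-5}\}.
\]
Integrating against $j|s|^{j-1}ds$ gives $|\E[V_i^jF]|\lesssim\theta^{1/5}$ for $j\le4$. Hence $1=\E F^2\lesssim\theta^{1/5}$.
\end{proof}

The moment condition can be checked with the Gaussian Poincar\'e inequality $\|V-\E V\|_{10}\lesssim\|\nabla V\|_{10}$. In particular the lemma applies to every centred polynomial of degree at most two with unit variance. Such a polynomial is a linear form plus the difference of two centred convex quadratic forms of bounded Hilbert-Schmidt norm.

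\begin{lemma}\label{gauss}
Let $\Id+\Xi$ be a covariance matrix and $\eta=\|\Xi\|_{\HS}$. The distance over convex sets between $\mathcal N(0,\Id+\Xi)$ and $\mathcal N(0,\Id)$ is of order $\min\{1,\eta\}$. If $\eta\le\frac12$, the density of the first law with respect to the second is $1+Q+O(\eta^2)$ in $L^2$, where $Q=\frac12(\langle Z,\Xi Z\rangle-\operatorname{tr}\Xi)$ and $\|Q\|_2^2=\eta^2/2$.
\end{lemma}

The analogue for total variation is known; see \cite{DMR}.

\begin{proof}
For $\eta\le\frac12$ the density has squared norm $\det(\Id-\Xi^2)^{-1/2}=1+\eta^2/2+O(\eta^4)$. Its projection onto the polynomials of degree at most two is $1+Q$. This proves the expansion and the upper bound. Lemma \ref{detect} gives the lower bound for $\eta\le\eta_0$, a small constant. Let $\eta>\eta_0$. If an eigenvalue of $\Xi$ has modulus at least $\eta_0/2$, use the corresponding one-dimensional marginal. Otherwise project onto a span of eigenvectors on which the norm of $\Xi$ lies in $[\eta_0/2,\eta_0]$.
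\end{proof}

\section{Auxiliary results}

\subsection{The free energy}
Put $r=q-1$, $b=\beta/\beta_0$, $z_*=(q-2)/q$, and
\[
L(\zeta)=\frac{\operatorname{artanh}\zeta}{\zeta}=\sum_{j\ge0}\frac{\zeta^{2j}}{2j+1},\qquad I(\zeta)=\int_0^\zeta\operatorname{artanh}s\,ds .
\]
As observed in \cite{BGRW}, on the line $x_\zeta=(\frac{1+\zeta}2,\frac{1-\zeta}{2r},\dots,\frac{1-\zeta}{2r})$ the function $f$ is a Curie-Weiss free energy:
\begin{equation}\label{phi}
\phi(\zeta):=f(x_\zeta)=\phi(0)+I(\zeta)-\frac b2\zeta^2-H\zeta,\qquad H=\frac{h-h_T(\beta)}2=\frac h2+z_*\big(b-L(z_*)\big).
\end{equation}
Its minimum is attained at $z\ge-z_*$. We have $\phi'(z)=0$, $\phi''(z)\ge0$ and $\phi(-z)\ge\phi(z)$. Together with $(1-z^2)L(z)\le1-\frac23z^2$, these give
\begin{equation}\label{facts}
H=z(L(z)-b),\qquad Hz\ge0,\qquad b\le L(z),\qquad \tfrac23z^2\le\kappa=1-b(1-z^2)\le1 .
\end{equation}
If $b>1$, then also $\kappa<z^2$. Let $J=[-1,1]$ if $b\le1$, and $J=\{\zeta\in[-1,1]:\zeta z\ge0\}$ if $b>1$. The following two lemmas are proved in the Appendix.

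\begin{lemma}\label{land}
There are absolute constants $\rho_0,c_0\in(0,1)$ with the following property. If $f(v)\le f(x)+c_0/(1+\beta)$, then at most one coordinate of $\beta v$ exceeds $\rho_0$. If in addition $\beta v_i\le1$ for all $i\ge2$, then $\beta(1-v_1)\le5\log q$. Moreover, $\beta y\le\rho_0$ and $\beta(1-m)\le2\log q$.
\end{lemma}

\begin{lemma}\label{well}
For $\zeta\in J$ we have $\displaystyle\phi(\zeta)-\phi(z)\gtrsim\frac{\kappa(\zeta-z)^2}{1-z^2+2|\zeta-z|}$.
\end{lemma}

Fix absolute constants $\rho_0<\rho_1<\rho<1$ and $p>1$ with $p\rho<1$. We abbreviate
\begin{gather*}
\lambda=ny,\qquad M=nm(1-m),\qquad a=\beta y,\qquad u=\beta/n,\qquad s_1^2=M/\kappa,\qquad s_2^2=\lambda/(1-a),\\
\alpha=\frac{s_1}{r\lambda}=\sqrt{\frac m{r\lambda\kappa}},\qquad D=\frac{nz}{2s_1},\qquad D^2=\frac{n\kappa z^2}{1-z^2}.
\end{gather*}
Then $M\ge\lambda/2$ and $ra=ur\lambda\le2\log q$, and $|D|\ge\sqrt n\kappa$ if $b>1$. By \eqref{facts} we have the dichotomy
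\begin{equation}\label{dich}
|z|\le\tfrac12,\quad M\asymp r\lambda\asymp n,\quad\beta\le5,\qquad\text{or}\qquad|z|>\tfrac12,\quad\kappa\ge\tfrac16 .
\end{equation}
We shall use two hypotheses, with a large absolute constant $K$ and a small absolute constant $\eps_0$, chosen in this order:
\[
\text{(A)}\quad\lambda\ge K\text{ and }n\kappa^2\ge K;\qquad\qquad\text{(B)}\quad\eps\le\eps_0 .
\]
Under (A), \eqref{dich} gives $M\kappa^2\gtrsim K$ and $\alpha+us_1\lesssim K^{-1/2}$. Also $\beta\le4L(z)\lesssim\log n$, because $1-z^2=4M/n$. Hypothesis (B) implies (A). Since $\eps\ge q/\sqrt n$, it also implies that $n$ is large and $q\le\sqrt n$.

A point $k\in nx+\mathcal M$ is identified with its coordinates $X=(t,\xi)$, defined by
\[
k_1=nm+s_1t,\qquad k_i=\lambda(1-\alpha t)+s_2\xi_i\quad(2\le i\le q),\qquad\textstyle\sum_i\xi_i=0 .
\]
They range over a Euclidean space of dimension $r$. In them, the law $\mathcal N(0,\Sigma)$ becomes the law of the standard Gaussian vector $Z$. The vectors $e_i-e_{i+1}$ generate the lattice $\mathcal M\cap\Z^q$. In the new coordinates they form a matrix $B$ of norm at most $\delta=3\lambda^{-1/2}$. We let $[Z]$ be the corresponding rounding to a point with $k\in\Z^q$. Finally put
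\[
S_2=\frac{|\xi|^2-(r-1)}{\sqrt r},\quad S_3=\frac1{\sqrt r}\sum_i\xi_i^3,\quad S_4=\frac1r\sum_i\xi_i^4,\quad R=1+|t|+|S_2|+|S_3|+S_4 .
\]

\subsection{Conditioning on the first colour}
A \emph{slice} is a set of the form $\{k_1=n-\ell\}$. We label it by $\ell$, by $t$, or by $\zeta=1-2\ell/n=z+2s_1t/n$, and we put $\bar k=\ell/r=\lambda(1-\alpha t)$. Let $\P_\ell$ be the law under which $(k_2,\dots,k_q)$ is multinomial with $\ell$ trials and equal cell probabilities. Write $\|\cdot\|_{s,\ell}$ for its $L^s$ norm. Then
\begin{equation}\label{fact}
w(k)=\pi(\zeta)\,e^{u\ell/2}\,T(k)\,\P_\ell(k),\qquad T(k)=\exp\Big(\frac u2\sum_{i\ge2}\big((k_i-\bar k)^2-\bar k\big)\Big),
\end{equation}
where $\pi(\zeta)=\binom n\ell r^\ell\exp\big(\frac u2(k_1^2+\ell^2/r)+hk_1\big)$. Direct computation and Stirling's formula give
\begin{equation}\label{pi}
\pi(-\zeta)=\pi(\zeta)e^{-2nH\zeta},\qquad\pi(\zeta)\asymp\big(1+\ell(n-\ell)/n\big)^{-1/2}e^{-n\phi(\zeta)} .
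\end{equation}
Within the range of $N$ define
\[
\Omega=\{u\ell\le5\log q,\ uk_i\le\rho\text{ for all }i\ge2\},\qquad\Omega_0=\Omega\cap\{\zeta\in J\},\qquad\Omega_1=\Omega\setminus\Omega_0 .
\]
Let $\P_*$ be the law of $N$ given $N\in\Omega_0$, and let $w_*$ be the measure $w/w(\Omega_0)$.

\begin{lemma}\label{slice}
Let $\lambda\ge K$, and let $Y$ be a Poisson variable with mean $\bar k$.
\begin{enumerate}
\item For $s\ge2$ and any $g$, we have $\|\sum_{i\ge2}(g(k_i)-\E g(Y))\|_{s,\ell}\le C_s\sqrt r\,\|g(Y)\|_s$.
\item $\E_\ell[T^p\ind_\Omega]\le C$.
\item If $u\bar k\le\rho_1$ and $u\ell\le5\log q$, then $\P_\ell(\Omega^c)\lesssim1/\lambda$ and $\|\log T\|_{2,\ell}\lesssim q^{-1/2}\log q$. Consequently $\E_\ell[T\ind_\Omega]\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. The law $\P_\ell$ is that of $r$ independent copies of $Y$ conditioned on having sum $\ell$, an event of probability of order $\ell^{-1/2}$. A Poisson law with mean $\mu$ has atoms $O(\mu^{-1/2})$. So any $\lceil r/2\rceil$ coordinates have a bounded density with respect to independent copies of $Y$. Splitting the sum into two halves and applying the Marcinkiewicz-Zygmund inequality proves (1).

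For (2) we may assume that the slice meets $\Omega$, so that $u\bar k\le\rho$ and $u\ell\le5\log q$. Put
\[
\chi(j)=j\log(j/\bar k)-j+\bar k\ \ge\ \frac{(j-\bar k)^2}{2\max(j,\bar k)},\qquad g(j)=\frac{pu}2(j-\bar k)^2\ind_{\{uj\le\rho\}} .
\]
Then $g\le p\rho\chi$ and $g\lesssim u(\bar k\chi+\chi^2)$. Chernoff's bound gives $\P(\chi(Y)\ge s)\le2e^{-s}$. Using $e^g\le1+g+g^2e^g$, we obtain
\[
\Lambda:=\E e^{g(Y)}\le1+pu\bar k/2+Cu^2(1+\bar k^2).
\]
Since $ru^2(1+\bar k^2)\lesssim(\log q)^2/r$, it follows that $\Lambda\le C$ and $\Lambda^r\le Ce^{pu\ell/2}$. Let $Y_1',\dots,Y_r'$ be independent with law $\Lambda^{-1}e^{g(j)}\P(Y=j)$. Then
\[
\E_\ell[T^p\ind_\Omega]\lesssim\sqrt\ell\ \P(Y_1'+\dots+Y_r'=\ell).
\]
We have $\P(Y_1'=j)\le\max(j,1)^{-1/2}e^{-(1-p\rho)\chi(j)}\lesssim\bar k^{-1/2}$. Since $g\ge0$, the law of $Y_i'$ is a mixture containing the law of $Y$ with weight $1/\Lambda$. Let $\nu$ count the indices $i\ge2$ at which this component is chosen. Given $\nu$, the sum has atoms $O(((1+\nu)\bar k)^{-1/2})$. As $\E(1+\nu)^{-1}\le\Lambda/r$, this proves (2).

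In (3), Chebyshev's inequality gives $\P_\ell(\Omega^c)\le u^2\ell/(\rho-\rho_1)^2\lesssim1/\lambda$. By (1), $\|\log T\|_{2,\ell}\lesssim u\sqrt r(1+\bar k)\lesssim q^{-1/2}\log q$.
\end{proof}

Recall that $\|Y-\bar k\|_s\le C_s(1+\bar k)^{1/2}$ and $\E(Y-\bar k)^3=\bar k$. On every slice, part (1) gives
\begin{equation}\label{mom}
\|S_4\|_{s,\ell}\le C_s(1+t^2),\qquad\|S_3\|_{s,\ell}\le C_s(1+t^2),\qquad\|S_2\|_{s,\ell}\le C_s(1+|t|).
\end{equation}
The first bound holds under (A). The other two hold under (B), because the Poisson centring terms are $O(\sqrt{r/\lambda}\,(1+|t|))$ for $S_3$ and $O(1+\sqrt r\,a+\sqrt r\,\alpha|t|)$ for $S_2$, and $\sqrt r\,\alpha\lesssim\eps$ by \eqref{dich}.

\begin{lemma}\label{conc}
Assume (A) and put $\bar\pi(\zeta)=\pi(\zeta)e^{u\ell/2}/w(\Omega_0)$. Then $w(\Omega_0)\gtrsim e^{-nf(x)}$, and
\begin{equation}\label{pibar}
\bar\pi(\zeta)\lesssim s_1^{-1}e^{-c|t|}\quad(\zeta\in J),\qquad\bar\pi(\zeta)\asymp s_1^{-1}\quad(|t|\le1).
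\end{equation}
Under $\P_*$, the moments of order $s$ of $t$ and $S_4$ are at most $C_s$. Under (B) the same is true of $R$.
\end{lemma}

\begin{proof}
We have $\zeta-z=(1-z^2)t/(2\sqrt{M\kappa})$. So Lemma \ref{well} gives $n(\phi(\zeta)-\phi(z))\gtrsim t^2/(1+|t|)$ on $J$. If $|t|\le1$, then $\zeta\in J$ and
\[
\Big|\frac{\phi''(\zeta)}{\phi''(z)}-1\Big|=\frac{|\zeta^2-z^2|}{\kappa(1-\zeta^2)}\lesssim\frac{|z|}{\sqrt{M\kappa^3}}+\frac1{M\kappa^2}\lesssim1 .
\]
As $n\phi''(z)(\zeta-z)^2=t^2$, we get $n(\phi(\zeta)-\phi(z))\lesssim1$ there. The prefactor in \eqref{pi} is of order $M^{-1/2}$ if $|t|\le\sqrt{M\kappa}/2$. Otherwise it is at most $1\le4t^2M^{-1/2}$. The factor $e^{u\ell/2}\ge1$ is proportional to $e^{-us_1t/2}$, and $us_1$ is small. The number of slices with $|t|\le1$ is of order $s_1\ge\sqrt M$, and Lemma \ref{slice}(3) applies to them. Summing \eqref{fact} with Lemma \ref{slice}(2),(3) gives \eqref{pibar} and the bound on $w(\Omega_0)$. The moment bounds follow from \eqref{mom} and H\"older's inequality on each slice.
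\end{proof}

\subsection{The weights of the phases}
Let $\Omega_+=\Omega\cap\{\zeta>0\}$ if $b>1$, and $\Omega_+=\emptyset$ otherwise. Let $\Omega_2$ consist of the points obtained from $\Omega_+$ by exchanging the first coordinate with another one. It is disjoint from $\Omega$, because $\beta_0\ge8/3$. Let $\Omega_3$ be the complement of $\Omega\cup\Omega_2$.

\begin{prop}\label{phases}
Assume (B). With a small absolute constant $c_1$, put $\tau_1=e^{-c_1\sqrt n\kappa}$ and $\tau_2=e^{-n^{1/4}}$. Then
\begin{enumerate}
\item $w_*(\Omega_1)+\tau_1\asymp\omega_1+\tau_1$, and $\int_{\Omega_1}(t^2+|S_2|)\,dw_*\lesssim D^2(\omega_1+\tau_1)$;
\item $w_*(\Omega_2)+\tau_2\asymp\omega_2+\tau_2$, and $\int_{\Omega_2}k_1^2\,dw_*\lesssim(n/r)^2(\omega_2+\tau_2)$;
\item $w_*(\Omega_3)\le\tau_2$.
\end{enumerate}
The error terms satisfy $(1+D^2)\tau_1+n^2\tau_2\lesssim\eps^2$.
\end{prop}

\begin{proof}
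The last assertion follows from \eqref{dich}: either $D^2\lesssim n\kappa^2$, or $\kappa\ge1/6$ and $D^2\le n^2$.

For (1), let $b>1$ and $G=2nHz\ge0$, so that $\omega_1=e^{\beta z/2-G}$. If $\zeta\in J$ has coordinate $t$, then $-\zeta$ has coordinate $-2D-t$, and \eqref{pi} gives
\[
\bar\pi(-\zeta)=\bar\pi(\zeta)\exp\big(\beta z/2-G(1+t/D)+us_1t\big).
\]
Suppose that $G\le2c_1\sqrt n\kappa$. Then $G/|D|\le2c_1$, and so
\begin{equation}\label{mirror}
\bar\pi(-\zeta)\lesssim\omega_1s_1^{-1}e^{-c|t|}\quad(\zeta\in J),\qquad\bar\pi(-\zeta)\asymp\omega_1s_1^{-1}\quad(|t|\le1).
\end{equation}
For $|t|\le1$ we have $\phi(-\zeta)-\phi(z)\lesssim n^{-1/2}$. Lemma \ref{land}, applied to $x_{-\zeta}$, then shows that the slice $-\zeta$ satisfies the hypotheses of Lemma \ref{slice}(3). Summing over slices, with Lemma \ref{slice} and \eqref{mom}, gives (1). Now suppose that $G>2c_1\sqrt n\kappa$. Since $1+t/D\ge0$ on $J$, the upper bound in \eqref{mirror} holds with $\omega_1$ replaced by the larger number $\exp(\beta/2-2c_1\sqrt n\kappa)$. This number is at most $\tau_1$, by \eqref{dich} and $\beta\lesssim\log n$. So (1) holds again.

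For (2) and (3), call $k$ \emph{low} if $f(k/n)\le f(x)+n^{-1/3}$. Since $w(k)\le e^{-nf(k/n)}$, the points that are not low have $w_*$-mass at most $C(n+1)^qe^{-n^{2/3}}\le e^{-\sqrt n}$. Let $k\notin\Omega$ be low. By Lemma \ref{land}, $uk_j>\rho$ for some $j\ge2$, and $uk_i\le\rho_0$ for all $i\ne j$. Exchanging the coordinates $1$ and $j$ gives a low point $k'\in\Omega$ with
\begin{equation}\label{swap}
w(k)=w(k')e^{-h(k_1'-k_j')},\qquad k_1'-k_i'\ge(\rho-\rho_0)n/\beta\quad(i\ge2).
\end{equation}
By (1), $w_*(\Omega)+\omega_1\lesssim e^{\beta/2}\le n^C$. If $h\ge n^{-3/5}$, then \eqref{swap} gives $w_*(\Omega^c)\le n^{-2}\tau_2$, and also $\omega_2\le\tau_2$. This proves (2) and (3) in that case.

Let $h<n^{-3/5}$. We show that $k'\in\Omega_+$, which proves (3). Let $\phi_0$ be the function \eqref{phi} for $h=0$, so that $|\phi-\phi_0|\le h$. We have
\[
\phi_0(\zeta)-\min\phi_0\gtrsim(\zeta+z_*)^2\qquad\text{if }b\le1\text{ or }-z_*\le\zeta\le0 .
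\]
For $\beta\le\beta_c$ this is Lemma \ref{well} at the minimizer $-z_*$. For $\beta>\beta_c=\beta_0L(z_*)$ the minimizer is at least $z_*$ and $\phi_0(\zeta)\ge\phi_0(|\zeta|)$, so we apply Lemma \ref{well} at $|\zeta|$. By \eqref{swap}, the slice of $k'$ has $\zeta+z_*\ge c/\beta$. Also $f(k'/n)\ge\phi(\zeta)$, since $s\log s-\beta s^2/2$ is convex on $[0,1/\beta]$. If $k'\notin\Omega_+$, we would get $f(k'/n)-f(x)\ge c(\log n)^{-2}-2h>n^{-1/3}$, although $k'$ is low.

It remains to prove (2) for $b>1$ and $h<n^{-3/5}$. By \eqref{phi} and \eqref{facts},
\[
h/2=(z+z_*)(L(z)-b)+z_*(L(z_*)-L(z))\ge z_*(L(z_*)-L(z)).
\]
Hence $|z|\ge1/4$ and $\kappa\ge c$, so $hs_1\lesssim n^{-1/10}$ and $\tau_1\le n^{-3}\tau_2$. If $z<0$ and $G>2c_1\sqrt n\kappa$, then $w_*(\Omega_2)\le rw_*(\Omega_1)\lesssim n\tau_1$ and $\omega_2\le n\tau_1$, which suffices. In the other cases we use
\[
w_*(\Omega_2)=r\sum_{\zeta>0}\bar\pi(\zeta)\,e^{-h(k_1-\bar k)}\,\E_\ell\big[T\ind_\Omega e^{h(k_2-\bar k)}\big].
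\]
The expectation is $O(1)$ by the H\"older and Hoeffding inequalities, since $h^2n\le1$. With an extra factor $k_2^2$ it is $O((n/r)^2)$. It is at least $\E_\ell[T\ind_\Omega]$, by symmetry and $\sum_{i\ge2}e^{h(k_i-\bar k)}\ge r$. Finally, $k_1-\bar k=n(q-2+q\zeta)/(2r)$. Since $hs_1$ is small, (2) follows from \eqref{pibar} if $z>0$ and from \eqref{mirror} if $z<0$.
\end{proof}

Within $\Omega_0$ we have the following expansion, proved in the Appendix.

\begin{prop}\label{expand}
Assume (B). There is a polynomial
\[
F=\gamma_1t+\gamma_2t^3+\gamma_3(t^4-3)+\gamma_4S_3+\gamma_5tS_2
\]
with $|\gamma_1|\lesssim\eps$, $\gamma_4\asymp\sqrt{r/\lambda}$ and $|\gamma_2|+\dots+|\gamma_5|\asymp\eps$, such that for every function $g$ with $|g|\le R^2$,
\[
\E_*g(X)=\E\big[g([Z])(1+F(Z))\big]+O(\eps^2).
\]
Moreover, $Z$ satisfies the linear inequalities defining $\Omega_0$ with probability $1-O(\eps^2)$.
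\end{prop}

\section{Proofs of the theorems}

Let $\Delta_*(\Gamma)$ be the distance $\Delta(\Gamma)$ computed under $\P_*$. In the coordinates $X$, the matrix $\Gamma$ becomes $\Id+\Xi$, and $\eta=\|\Xi\|_{\HS}$ is the norm appearing in Theorem \ref{T1}. We first treat $\Delta_*$, separately for small and for arbitrary $\eps$.

\begin{lemma}\label{small}
Under (B) we have $\Delta_*(\Sigma)\lesssim\eps$. If also $\eta\le\frac12$, then $\eps\lesssim\Delta_*(\Gamma)+\eta^2$.
\end{lemma}

\begin{proof}
We have $\|F(Z)\|_2\lesssim\eps$. Proposition \ref{expand}, Theorem \ref{round}, Lemma \ref{gauss} and the Cauchy-Schwarz inequality give, for convex $A$,
\begin{equation}\label{edge}
\P_*(X\in A)-\mathcal N(0,\Id+\Xi)(A)=\E[\ind_A(Z)(F-Q)]+O\big(r^{1/4}\lambda^{-1/2}+\eps^2+\eta^2\big).
\end{equation}
Taking $\Xi=0$ proves the first claim.

Under the Gaussian law, $k_2-k_3$ is centred with variance of order $\lambda$. The slab $\{0<k_2-k_3<1\}$ contains no lattice point. Hence $\lambda^{-1/2}\lesssim\Delta_*(\Gamma)$, and therefore $r^{1/4}\lambda^{-1/2}\lesssim(\eps\Delta_*(\Gamma))^{1/2}$.

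Under the law of $Z$, the polynomials $t^3-3t$, $t^4-6t^2+3$, $S_3$ and $tS_2$ are orthogonal to each other and to all polynomials of degree at most two. Their squared norms are $6$, $24$, $6(r-1)(r-2)/r^2$ and $2(r-1)/r$. If $r=2$, then $S_3=0$ and $\gamma_4\asymp\lambda^{-1/2}$. In all cases, therefore,
\[
\eps\lesssim\|F-Q\|_2+\lambda^{-1/2}.
\]
Now $S_3$ is the difference of the two convex functions $r^{-1/2}\sum_i\big((\xi_i)_\pm^3-\E(\xi_i)_\pm^3\big)$. Also $4tS_2=(S_2+t)^2-(S_2-t)^2$, and $S_2\pm t$ are convex. These four convex functions are centred, with gradients bounded in $L^{10}$. By the orthogonality above, Lemma \ref{detect} applies to $F-Q$ divided by its norm, unless $F=Q$. With \eqref{edge} we get
\[
\eps\lesssim\Delta_*(\Gamma)+(\eps\Delta_*(\Gamma))^{1/2}+\eps^2+\eta^2,
\]
which implies the second claim.
\end{proof}

\begin{lemma}\label{large}
Along any sequence of parameters and matrices $\Gamma$ with $\lambda\to\infty$, $n\kappa^2\to\infty$ and $\Delta_*(\Gamma)\to0$, we have $\eps\to0$.
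\end{lemma}

\begin{proof}
Since $z^2\lesssim\kappa$ and $q/\sqrt n\le\sqrt{q/\lambda}$, it suffices to show that $r/\lambda\to0$. Suppose instead that $r\ge\vartheta\lambda$ along a subsequence, with $\vartheta\in(0,1)$ fixed. Then $r\to\infty$. Also $r\kappa\to\infty$, because in the first case of \eqref{dich} we have $n\lesssim r^2/\vartheta$. Hence $\alpha\sqrt\lambda\to0$. By Lemma \ref{conc}, $t$ is tight under $\P_*$. The following statements are uniform for $t$ in a bounded set, where $\bar k=\lambda+o(\sqrt\lambda)$.

By Lemma \ref{slice}(2),(3), $T\ind_\Omega\to1$ in $L^1(\P_\ell)$. So the law $\P_*$ given the slice is within $o(1)$ of $\P_\ell$ in total variation. Fix $0<s<\vartheta/3$ and let $j=\lfloor s\lambda\rfloor$. As in \cite{DF}, compare $3j$ coordinates under $\P_\ell$ with independent Poisson variables of mean $\bar k$. Given their sum, the two vectors have the same law. The sums are $\mathrm{Bin}(\ell,3j/r)$ and Poisson with the same mean, and these laws are within $3j/r\le3s/\vartheta$ in total variation \cite{BH}.

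Consider the convex functions
\[
V_\pm=\frac1{\sqrt j}\sum_{i=1}^j\Big[\exp\Big(\pm\frac{2k_{3i-1}-k_{3i}-k_{3i+1}}{\sqrt\lambda}\Big)-e^3\Big].
\]
For the Poisson variables, each exponential has mean
\[
\exp\big(\bar k(e^{\pm2/\sqrt\lambda}+2e^{\mp1/\sqrt\lambda}-3)\big)=e^3\big(1\pm\lambda^{-1/2}+o(\lambda^{-1/2})\big).
\]
Its variance tends to $e^{12}-e^6$ and its third moment is bounded. By Lyapunov's theorem, $V_\pm$ converges in law to $\mathcal N(\pm e^3\sqrt s,e^{12}-e^6)$. Therefore
\[
\liminf\big(\P_*(V_-\le0)-\P_*(V_+\le0)\big)\ge c\sqrt s-6s/\vartheta,
\]
which is positive for small $s$. But reflection in $nx$ exchanges the convex sets $\{V_\pm\le0\}$, so they have equal Gaussian measure. This contradicts $\Delta_*(\Gamma)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\bar\eps=\eps+\omega$. Under (B), Proposition \ref{phases} gives $\P(N\notin\Omega_0)\lesssim\omega+\eps^2$. With Lemmas \ref{small} and \ref{gauss}, this proves the upper bound. Lemma \ref{gauss} also gives
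\begin{equation}\label{tri}
\min\{1,\eta\}\lesssim\Delta(\Gamma)+\Delta(\Sigma)\lesssim\Delta(\Gamma)+\min\{1,\bar\eps\}.
\end{equation}
So it remains to show that $\Delta(\Gamma)\gtrsim\min\{1,\bar\eps\}$.

First let $\bar\eps$ be below a small absolute constant. We may assume $\Delta(\Gamma)\le\bar\eps$, and then $\eta\lesssim\bar\eps$ by \eqref{tri}. By Proposition \ref{expand}, Lemma \ref{gauss} and \eqref{hell}, the polyhedron defining $\Omega_0$ has $\mathcal N(0,\Id+\Xi)$-measure $1-O(\bar\eps^2)$. Hence $\P(N\notin\Omega_0)\le\Delta(\Gamma)+C\bar\eps^2$. Proposition \ref{phases} now gives $\omega\lesssim\Delta(\Gamma)+\bar\eps^2$. Lemma \ref{small} gives
\[
\eps\lesssim\Delta(\Gamma)+\P(N\notin\Omega_0)+\eta^2\lesssim\Delta(\Gamma)+\bar\eps^2 .
\]
Thus $\bar\eps\lesssim\Delta(\Gamma)$.

For the remaining range, it suffices to show that $\bar\eps\to0$ along any sequence of parameters and matrices with $\Delta(\Gamma)\to0$. We do this in three steps.

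\emph{Step 1: $\P(N\in\Omega)\to1$ and $\lambda\to\infty$.} The variables $N_i$ and $n-N_1$ are nonnegative. So the approximating normal variables have standard deviations of smaller order than their means. It follows that $N_i/\lambda\to1$ for each fixed $i\ge2$, and $(n-N_1)/(r\lambda)\to1$, in probability. Reflecting the convex set $\{k\ge0\}$ in $nx$ shows that $\max_{i\ge2}N_i\le2\lambda$ with probability at least $1-2\Delta(\Gamma)$. Recall that $u\lambda\le\min\{\rho_0,2r^{-1}\log q\}$. We use the bound on the maximum if $4r^{-1}\log q\le\rho$, and the convergence of each $N_i/\lambda$ for the finitely many other $q$. This gives $\P(N\in\Omega)\to1$.

If $\lambda$ were bounded along a subsequence, then $\P(N_2=N_3\ge1)\to1$ along it. But $w(k+e_2-e_3)\ge w(k)/2$ whenever $k_2=k_3\ge1$, so this probability is at most $2/3$.

\emph{Step 2: $n\kappa^2\to\infty$.} Suppose that $n\kappa^2$ is bounded along a subsequence; in this step constants may depend on the bound. By \eqref{facts}, $z=O(n^{-1/4})$, $b-1=O(n^{-1/2})$ and $H=O(n^{-3/4})$. Put $s=n^{1/4}\zeta$. Since $I(\zeta)-\zeta^2/2\asymp\zeta^4$, the quantity $n(\phi(\zeta)-\phi(0))$ lies between $cs^4-C$ and $Cs^4+C$. A whole slice has weight at least $\pi(\zeta)$, because $e^{u\ell/2}T\ge1$. Its intersection with $\Omega$ has weight $O(\pi(\zeta))$, by Lemma \ref{slice}(2) and $\beta\le5$. By \eqref{pi}, that intersection has probability at most $Cn^{-3/4}e^{-cs^4}$. So $s$ is tight, and every limit law has a density bounded by $Ce^{-cs^4}$. On the other hand, every limit law is a weak limit of normal laws, hence normal or a point mass. This is a contradiction.

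\emph{Step 3.} Now (A) holds and Lemma \ref{conc} applies. If $b>1$, then $|D|\to\infty$. The half-space $\{t/D\ge1\}$ meets $\Omega$ only within $\Omega_0$, so its probability tends to zero. The same then holds for its reflection $\{t/D\le-1\}$, which contains $\Omega_1$. Hence $\P(N\in\Omega_0)\to1$ and $\Delta_*(\Gamma)\to0$. Lemma \ref{large} gives $\eps\to0$, and Proposition \ref{phases} then gives $\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\Theta=n/(y\sqrt q)\asymp n^2/(\lambda\sqrt r)$. We have $\Theta\ge1$. For $b>1$ we have $D^2\asymp nz^4/(1-z^2)$ and $D^2\ge1/\eps$. By Theorem \ref{T1}, we may therefore assume that $\eps+\omega$ is small, and it suffices to prove
\begin{equation}\label{goal}
\eps+\omega+\eta\asymp\eps+D^2\omega_1+\Theta\omega_2\qquad\text{for }\Gamma=\E[WW^t].
\end{equation}
In this proof $t$ and $S_2$ are evaluated at $N$. By symmetry in the colours $2,\dots,q$,
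\[
\eta^2=(\E t^2-1)^2+\tfrac r{r-1}(\E S_2)^2 .
\]
We split the expectations according to Proposition \ref{phases}, noting that $\P(N\in\Omega_0)=1-O(\omega+\eps^2)$.

On $\Omega_0$, Proposition \ref{expand} and \eqref{stab} below give $\E_*t^2=1+O(\eps)$ and $\E_*S_2=O(\eps)$. The set $\Omega_3$ contributes $O(\eps^2)$, since $t^2+|S_2|\lesssim n^2$. On $\Omega_1$ we have $|t|\ge|D|$, so
\[
\E[t^2;\Omega_1]+\eps^2\asymp D^2\omega_1+\eps^2,\qquad\E[|S_2|;\Omega_1]\lesssim D^2\omega_1+\eps^2 .
\]
On $\Omega_2$ one of $k_2,\dots,k_q$ exceeds $n/2$, and the others are at most $n/\beta\le3n/8$. Hence $|\xi|^2\asymp n^2/\lambda\ge r^2\lambda$ and $S_2\asymp\Theta$ there. Also $t^2\le(k_1-nm)^2/M\lesssim k_1^2/\lambda+n^2/(r\lambda)$; use $M\ge r\lambda/2$ if $z>0$ and $M\ge nm/2$ if $z<0$. Thus
\[
\E[S_2;\Omega_2]+\eps^2\asymp\Theta\omega_2+\eps^2,\qquad0\le\E[t^2;\Omega_2]\lesssim\Theta\omega_2+\eps^2 .
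\]
These estimates bound $\eta$ by the right-hand side of \eqref{goal}. Conversely, those for $\E t^2$ give $D^2\omega_1\lesssim\eta+\eps+\omega$, and those for $\E S_2$ give $\Theta\omega_2\lesssim\eta+\eps+D^2\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The ball defining $\mathcal B$ meets neither $\Omega_1$ nor $\Omega_2$. We have $|k/n-x|^2\lesssim(t^2+S_4^{1/2})/(n\kappa)$ and $z^2\ge\kappa$. Under (A), Lemma \ref{conc} therefore gives
\begin{equation}\label{ballp}
\P_*(\mathcal B^c)\lesssim(n\kappa^2)^{-2}.
\end{equation}
Under (B), this and Proposition \ref{phases}(3) show that $\P(\,\cdot\mid\mathcal B)$ and $\P_*$ are within $O(\eps^2)$ in total variation. Lemma \ref{small} gives $\Delta_{\mathcal B}\asymp\eps$ for small $\eps$.

It remains to show that $\Delta_{\mathcal B}\to0$ forces $\eps\to0$. The slab $\{0<k_2-k_3<1\}$ shows that $\lambda\to\infty$. The Gaussian measure of the ball tends to one, and $|t|<|D|/3$ on it, so $|D|\to\infty$. By \eqref{dich}, $n\kappa^2\to\infty$. The first paragraph of Step 1 uses only $N\ge0$, so it gives $\P(N\in\Omega_0\mid\mathcal B)\to1$. With \eqref{ballp} we obtain $\Delta_*(\Sigma)\to0$, and Lemma \ref{large} applies.
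\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) Let $\beta>\beta_0$. Uniqueness implies $Hz>0$, and also $h>0$ if $z>0$. So $\omega_1$ and $\omega_2$ decay exponentially in $n$, and Theorem \ref{T2} gives the claim. For $\beta\le\beta_0$ they vanish.

(2) Here $z=-z_*$ and $\kappa\asymp1$, so $\eps\asymp q/\sqrt n$. Since $qe^{-\beta_cz_*/2}\asymp1$, for $\beta>\beta_0$ we have
\[
\omega\asymp\exp\Big(-\frac{z_*}2(\beta_c-\beta)\Big(n\,\frac{q-2}{q-1}-1\Big)\Big).
\]
For $\beta\le\beta_0$ we have $\omega=0$ and $\beta_c-\beta\ge c$.

(3) Here $z\ge z_*$ and $\kappa\asymp1$. Stationarity gives $y=me^{-\beta(1-qy)}$, and $\kappa\ge0$ gives $\beta qy\le1/m\le3/2$. So $y\asymp e^{-\beta}$. Finally, $e^{\beta_c}\asymp q^2$.

(4) Here $z=0$, $y=1/(2r)$ and $\kappa=1-\beta/\beta_0$.
\end{proof}

\begin{remark}
Let $\beta=\log q$ and $h=h_T(\beta)$, and let $x$ be the minimizer with $z<0$. If $q\to\infty$ and $q^2/n\to0$, then $z\to-1$, $\omega_1=q^{-|z|/2}$ and $\eps+\omega\to0$. So the central limit theorem holds without conditioning, although $f$ has two global minimizers.
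\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{land}]
We may assume $\beta>0$. Sorting $v$ in decreasing order does not increase $f$, so for the first claim let $v$ be sorted. Put $a_i=\beta v_i$, $g(s)=s\log s-s^2/2$ and
\[
\Psi_h(a_1,a_2,a_3)=g(a_1)+g(a_2)+g(a_3)-ha_1 .
\]
Then $\beta(f(v)-f(x))$ is at least the excess of $\Psi_h(a_1,a_2,a_3)$ over its minimum among nonnegative triples with the same sum. This problem does not involve $q$. If the claim were false, there would be a sequence of fields and sorted triples with $\liminf a_2\ge1$ and excess tending to zero.

Moving all of $a_2$ to $a_1$ lowers $\Psi_h$ by at least $a_2(a_1+h-1-\log(1+a_1/a_2))$. So $a_1$ and $h$ stay bounded. A limit point is a minimizing triple with $a_1\ge a_2\ge1$, and $a_3>0$ because $g'(0+)=-\infty$. As in the proof of \cite[Proposition 2.2]{GRW}, the second-order condition $g''(a_1)+g''(a_2)\ge0$ forces $a_1=a_2=1$. Stationarity then gives $h=0$ and $g'(a_3)=0$, so $a_3=1$. But at $(1,1,1)$, in the direction $(2,-1,-1)$, the first two derivatives of $\Psi_0$ vanish and the third does not. This contradicts minimality.

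For any probability vector $v$ we have $f(v)\ge-\log q-\frac\beta2\max_iv_i-h$, while $f(x)\le f(e_1)=-\beta/2-h$. Therefore
\[
\beta(1-\max_iv_i)\le2\log q+2(f(v)-f(x)).
\]
The remaining claims follow, since $2\log q+3\le5\log q$ and $y$ occurs at least twice in $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{well}]
By Taylor's formula, $\phi(\zeta)-\phi(z)=\frac12(\zeta-z)^2(\Phi-b)$, where
\[
\Phi=2\int_0^1\frac{(1-s)\,ds}{1-((1-s)z+s\zeta)^2}\ge\frac1{1-z^2+2|\zeta-z|}.
\]
It suffices to show $1-b/\Phi\gtrsim\kappa$. We always have $\Phi\ge1+cz^2$. For $b\le1$ this gives $1-b/\Phi\gtrsim1-b+z^2\ge\kappa$. For $b>1$ and $\zeta z\ge0$, $\Phi$ is at least its value $\Phi_0=\sum_{j\ge0}z^{2j}/(j+1)$ at $\zeta=0$. Comparing coefficients gives $\Phi_0-L(z)\ge(\Phi_0-1)/3$. Since $b\le L(z)$, we get $1-b/\Phi\ge(1-1/\Phi_0)/3\ge z^2/9\ge\kappa/9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
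Set
\begin{gather*}
\gamma_1=\frac{\alpha(1-ra)}{2(1-a)}-\frac{s_1}{2nm},\qquad\gamma_2=-\frac z{6\sqrt{M\kappa^3}},\qquad\gamma_3=-\frac{m^3+(1-m)^3}{12M\kappa^2},\\
\gamma_4=\frac{\sqrt{r/\lambda}}{6(1-a)^{3/2}},\qquad\gamma_5=-\frac{\sqrt r\,\alpha}{2(1-a)}.
\end{gather*}
In the first case of \eqref{dich}, the numbers $|\gamma_4|,|\gamma_5|,|\gamma_2|,|\gamma_3|$ are comparable to the four terms of \eqref{eps}. In the second case all of these are $O(\gamma_4)$. In both cases $(M\kappa)^{-1/2}\lesssim\eps$. Since $ra\lesssim\sqrt r$, the claims about the coefficients follow.

The function $S_4^{1/4}$ is $1$-Lipschitz, $|\nabla S_2|\le2S_4^{1/4}$ and $|\nabla S_3|\le3S_4^{1/2}$. So the moments of order $s$ of $R(Z)$ are at most $C_s$. Since $|Z-[Z]|\lesssim\eps$, we also have
\begin{equation}\label{stab}
\begin{gathered}
R([Z])\asymp R(Z),\qquad|F([Z])-F(Z)|\lesssim\eps^2R(Z)^3,\\
|g([Z])-g(Z)|\lesssim\eps R(Z)\quad\text{for }g=t^2\text{ and }g=S_2 .
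\end{gathered}
\end{equation}

Consider the region $\mathcal U=\{R\le\eps^{-1/8}\}$. Write $\lambda_i=nx_i$ and $k_i=\lambda_i+v_i$, so that $v_1=s_1t$ and $v_i=s_2\xi_i-\lambda\alpha t$ for $i\ge2$. Since $|\xi_i|\le(rR)^{1/4}$, we have $|v_i|/\lambda_i\lesssim\eps R$ for all $i$. If $b>1$, then $|t|<\eps^{-1/2}\le|D|$ on $\mathcal U$. So the inequalities defining $\Omega_0$ hold throughout $\mathcal U$, which proves the last assertion of the proposition.

At the lattice points of $\mathcal U$, the formulas of Stirling and Taylor give
\[
\log w(k)=\mathrm{const}-\frac{|X|^2}2+\sum_{i=1}^q\Big(\frac{v_i^3}{6\lambda_i^2}-\frac{v_i}{2\lambda_i}-\frac{v_i^4}{12\lambda_i^3}\Big)+O\Big(\frac q\lambda+\sum_{i=1}^q\Big(\frac{v_i^2}{\lambda_i^2}+\frac{|v_i|^5}{\lambda_i^4}\Big)\Big).
\]
Using $\sum\xi_i=0$ and $|\xi|^2=\sqrt rS_2+r-1\le rS_4^{1/2}$, we find
\begin{align*}
\sum_i\Big(\frac{v_i^3}{6\lambda_i^2}-\frac{v_i}{2\lambda_i}\Big)&=\gamma_1t+\gamma_2t^3+\gamma_4S_3+\gamma_5tS_2,\\
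-\sum_i\frac{v_i^4}{12\lambda_i^3}&=\gamma_3t^4+O\Big(\frac r\lambda S_4+\sqrt{\frac r\lambda}\,\alpha|tS_3|+\alpha^2t^2|\xi|^2\Big),\\
\sum_i\Big(\frac{v_i^2}{\lambda_i^2}+\frac{|v_i|^5}{\lambda_i^4}\Big)&\lesssim\frac{t^2}{M\kappa}+r\alpha^2t^2+\frac r\lambda(1+S_4)+\frac{|t|^5}{M\kappa^2\sqrt{M\kappa}} .
\end{align*}
All the error terms are $O(\eps^2R^5)$. On $\mathcal U$ we also have $|F|\lesssim\eps R^4\le\eps^{1/2}$.

Let $U$ be uniform on $[-\frac12,\frac12]^r$. For a lattice point $X$, the probability $\P([Z]=X)$ is proportional to
\[
e^{-|X|^2/2}\,\E\exp\big(-\langle X,BU\rangle-|BU|^2/2\big).
\]
Here $|BU|^2\lesssim\eps^2$ and $1\le\E e^{-\langle X,BU\rangle}\le e^{\delta^2|X|^2/8}$, where $\delta^2|X|^2\lesssim\eps^2R^2$. Altogether there is a number $w_0>0$, independent of $k$, such that on $\mathcal U$
\[
w(k)=w_0\,\P([Z]=X)\big(1+F(X)+O(\eps^2R^8)\big).
\]
Multiply by $g$ and sum. By Lemma \ref{conc} and \eqref{stab}, the complement of $\mathcal U$ contributes $O(\eps^2)$ to the expectation of any fixed power of $R$, both under $\P_*$ and under the law of $[Z]$. By \eqref{stab} we may replace $F([Z])$ by $F(Z)$. Taking $g=1$ and using $\E F(Z)=0$ gives $w_0=w(\Omega_0)(1+O(\eps^2))$. The expansion for general $g$ follows.
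\end{proof}

\end{document}
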